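\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Ch}{\mathfrak{Ch}}
\newcommand{\Dix}{\mathfrak{S}^{1^+}}
\newcommand{\hP}{\widehat{\Pi}}
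\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lg}{lll}

\begin{document}

\title[The second Connes' formula with disorder]{The second Connes' formula for the Landau Hamiltonian: Optimal domains and disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nittis and Sandoval proved that three cyclic 2-cocycles agree on the Schwartz algebra of the Landau Hamiltonian. One is the Kubo cocycle, and the other two are Dixmier traces built from a Dirac operator with compact resolvent. We find the largest domain of this formula, and its form under arbitrary ergodic disorder. The quantized differential of a covariant operator is summable in the mean exactly when its first derivatives lie in $L^2$, and we compute the cocycles on this whole Sobolev space. With disorder, the original grading gives the integrated density of states, and a different grading gives the Hall conductance. The formulas hold almost surely when the derivatives lie in $L^2\log\log\log L$, and no weaker Orlicz condition suffices.
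\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the quantized calculus that De Nittis and Sandoval attached to the Landau Hamiltonian in \cite{DS1,DS2}. The main theorem of \cite{DS2}, the \emph{second Connes' formula}, identifies the Kubo cocycle with two cocycles defined by the Dixmier trace. It is proved for operators with Schwartz kernels and without potentials. The theory of the quantum Hall effect in \cite{BES} suggests a much stronger statement: the same formula should hold almost surely, for any ergodic disorder, on the whole noncommutative Sobolev space. We show that this is true without disorder. With disorder it is false for two independent reasons, one algebraic and one probabilistic, and we prove the sharp corrected statement.

\subsection{Background material and known results}

Let $\ell>0$ be the magnetic length. On $L^2(\R^2)$ consider the magnetic momenta and their duals,
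\[
K_1=-i\ell\partial_{x_1}-\tfrac{x_2}{2\ell},\quad K_2=-i\ell\partial_{x_2}+\tfrac{x_1}{2\ell},\quad
G_1=-i\ell\partial_{x_2}-\tfrac{x_1}{2\ell},\quad G_2=-i\ell\partial_{x_1}+\tfrac{x_2}{2\ell},
\]
which we also denote by $R_1,R_2,R_3,R_4$, in this order. They satisfy
\begin{equation}\label{ccr}
[K_1,K_2]=[G_1,G_2]=-i,\quad [K_j,G_k]=0,\quad x_1=\ell(R_2-R_3),\quad x_2=\ell(R_4-R_1).
\end{equation}
Put $\fa^\pm=(K_1\pm iK_2)/\sqrt2$, $\fb^\pm=-(G_1\pm iG_2)/\sqrt2$, $N_\fa=\fa^+\fa^-$ and $N_\fb=\fb^+\fb^-$. The Landau Hamiltonian is $H_B=N_\fa+\frac12$. The Laguerre basis $\mathsf h_n\otimes\mathsf g_m$ diagonalizes $N_\fa$ and $N_\fb$. It gives a factorization $L^2(\R^2)=\mathfrak h\otimes\mathfrak g$, with the $K_j$ acting on $\mathfrak h$ and the $G_j$ on $\mathfrak g$. We write $\Pi_n$ and $\hP_m$ for the eigenprojections of $N_\fa$ and $N_\fb$, and $\Pi_{\le n}=\Pi_0+\dots+\Pi_n$. The magnetic von Neumann algebra is $\M_B=\mathscr B(\mathfrak h)\otimes\mathbf 1$.

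Let $\gamma_1,\dots,\gamma_4$ be anticommuting Hermitian involutions on $\C^4$, and let $\Gamma_{ab}=i\gamma_a\gamma_b$ and $\Gamma=\Gamma_{12}$. Operators on $L^2(\R^2)$ act diagonally on $\mathcal H_4=L^2(\R^2)\otimes\C^4$. Fix $\eps>0$ and set
\[
D=\frac1{\sqrt2}\sum_{a=1}^4R_a\gamma_a,\qquad \Delta=(D^2+\eps)^{1/2},\qquad F=D\Delta^{-1},\qquad dA=[F,A].
\]
With $\sigma_1=\frac12(\gamma_1-i\gamma_2)$ and $\sigma_2=\frac12(\gamma_3-i\gamma_4)$ one has
\begin{equation}\label{Dsq}
D=\fa^+\sigma_1+\fa^-\sigma_1^*-\fb^+\sigma_2-\fb^-\sigma_2^*,\qquad D^2=N_\fa+N_\fb+1-\tfrac12(\Gamma_{12}+\Gamma_{34}).
\end{equation}
Let $\T$ be the trace of the factor $\mathscr B(\mathfrak h)$, let $\nabla_j=-i[x_j,\cdot\,]$, and let
\begin{equation}\label{Psi}
\Psi(A_0,A_1,A_2)=\T\big(A_0(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2)\big)
\end{equation}
be the Kubo cocycle. The main result of \cite{DS2} states that
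\begin{equation}\label{DS}
\tfrac12\Tr_{\rm Dix}\big(\Gamma A_0\,dA_1\,dA_2\big)=\tfrac12\Tr_{\rm Dix}\big(\Delta^{-2}\Gamma A_0[D,A_1][D,A_2]\big)=\frac{i}{\ell^2}\Psi(A_0,A_1,A_2)
\end{equation}
whenever $A_0,A_1,A_2\in\M_B$ are given by rapidly decreasing matrices.

\medskip
Disorder is described by a standard probability space $(\Omega,\PP)$ with a measurable, measure-preserving, ergodic action $\ft$ of $\R^2$. The dual magnetic translations $W(y)=e^{i(y_1G_2-y_2G_1)}$ satisfy $W(y)^*G_jW(y)=G_j+y_j$. Let $\M$ be the von Neumann algebra of essentially bounded measurable families $A=(A_\omega)$ such that
\[
A_{\ft_y\omega}=W(y)^*A_\omega W(y)\quad\text{almost surely, for each }y\in\R^2.
\]
The expectation $\E A$ lies in $\M_B$. The formula $\T(A)=\T(\E A)=\E\Tr(\hP_0A_\omega\hP_0)$ extends $\T$ to a normal faithful semifinite trace on $\M$. This is $2\pi\ell^2$ times the trace per unit volume (cf.\ \cite{BD}), and \eqref{Psi} is understood with this trace. We write $\|\cdot\|_2$ for the norm of $L^2(\T)$. Since $\E\|T_\omega\psi\|^2\le\|T\|_2^2\|\psi\|^2$, every $T\in L^2(\T)$ has well-defined random matrix elements. If $\Omega$ is a point, then $\M=\M_B$.

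The closest result beyond \cite{DS2} is due to Belmonte and De Nittis \cite{BD}. They express $\T(S)$ as the expectation of a Dixmier trace weighted by the harmonic oscillator, for $S$ in a dense class of operators with continuous potentials. They leave open the use of $D$ in the presence of potentials. The extension to Sobolev spaces is raised in \cite{DS1}. For Dirac operators with non-compact resolvent, the index theory of disordered continuous models is developed in \cite{BR}. Sobolev characterizations of the summability of quantized differentials are known on Euclidean spaces \cite{LMSZ,FSZ} and on quantum Euclidean spaces \cite{MSX,Ti}; see also \cite{PWZ}. These concern the flat Dirac operator or Laplacian and involve no randomness.

\subsection{New results}

The \emph{Sobolev algebra} $\W$ consists of those $A\in\M$ for which the four forms $-i[R_a,A]$, defined on Schwartz functions, are given by elements $\partial_aA\in L^2(\T)$. Equivalently, the maps $t\mapsto e^{-itR_a}Ae^{itR_a}-A$ are differentiable in $L^2(\T)$. Hence the Leibniz rule holds on $\W$. Put
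\[
\Lg(t)=\log\log\log\big(t+e^{e^e}\big),\qquad L^2_\sharp=\big\{T\in L^2(\T):\ \T\big(|T|^2\Lg|T|\big)<\infty\big\},
\]
and let $\W_\sharp$ consist of the $A\in\W$ with all $\partial_aA\in L^2_\sharp$. The set $L^2_\sharp$ is a self-adjoint vector space containing $L^2(\T)\cap\M$.

A random operator $X$ on $\mathcal H_4$ can be measured in two ways. One can fix $\omega$ and use the Dixmier ideal $\Dix$, defined by $\sum_{k<N}\mu_k=O(\log N)$. One can also work \emph{in the mean}, that is, with the Dixmier ideal and the Dixmier traces of the semifinite algebra $L^\infty(\Omega)\bar\otimes\mathscr B(\mathcal H_4)$ with trace $\E\Tr$ (see Section~\ref{sec2}). Let $\nu(t;X_\omega)$ be the number of singular values of $X_\omega$ larger than $t$, and let $\|X\|_{2,\infty}^2=\sup_{t>0}t^2\,\E\,\nu(t;X_\omega)$.

\begin{theorem}[Summability]\label{thA}
For $A\in\M$ the following are equivalent:
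\begin{itemize}
\item[(a)] $A\in\W$;
\item[(b)] $\|dA\|_{2,\infty}<\infty$;
\item[(c)] $|dA|^2$ belongs to the Dixmier ideal in the mean.
\end{itemize}
If $A\in\W_\sharp$, then $|dA_\omega|^2\in\Dix$ almost surely. If $|dA_\omega|^2\in\Dix$ with positive probability, then $A\in\W$.
\end{theorem}

For $A\in\W$ the commutator $[D,A]=\frac i{\sqrt2}\sum_a\partial_aA\,\gamma_a$ may be unbounded. We therefore distribute the weight $\Delta^{-2}$ of \eqref{DS} symmetrically, and put $\eth A=\Delta^{-1/2}[D,A]\Delta^{-1/2}$. For a $4\times4$ matrix $\Lambda$ define
\begin{align*}
\tau^\Lambda(A_0,A_1,A_2)&=\tfrac12\Tr_{\rm Dix}(\Lambda A_0\,dA_1\,dA_2),\\
\Ch^\Lambda(A_0,A_1,A_2)&=\tfrac12\Tr_{\rm Dix}(\Lambda A_0\,\eth A_1\,\eth A_2),\\
\Phi_{ab}(A_0,A_1,A_2)&=\T\big(A_0(\partial_aA_1\partial_bA_2-\partial_bA_1\partial_aA_2)\big).
\end{align*}
We also need the self-adjoint involution
\[
\Gamma_x=\tfrac i2(\gamma_2-\gamma_3)(\gamma_4-\gamma_1)=\tfrac12(\Gamma_{12}+\Gamma_{24}-\Gamma_{13}-\Gamma_{34}).
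\]

\begin{theorem}[Second Connes' formula]\label{thB}
Let $A_0\in\M$ and $A_1,A_2\in\W$. For every Dixmier trace in the mean and for $1\le a<b\le4$,
\begin{equation}\label{main}
\Ch^{\Gamma_{ab}}=i\,\Phi_{ab},\qquad \tau^{\Gamma_{ab}}=i\,\kappa_{ab}\,\Phi_{ab},
\end{equation}
where $\kappa_{12}=1$, $\kappa_{34}=0$, and $\kappa_{ab}=\frac12$ otherwise. In particular
\begin{equation}\label{main2}
\tau^\Gamma=\Ch^\Gamma=i\,\Phi_{12},\qquad 2\,\Ch^{\Gamma_x}=\frac i{\ell^2}\,\Psi .
\end{equation}
Moreover $\tau^{\mathbf 1}=-\sum_a\kappa_a\T(A_0\,\partial_aA_1\partial_aA_2)$, with $\kappa_1=\kappa_2=1$ and $\kappa_3=\kappa_4=\frac12$, and $\tau^\Lambda=0$ if $\Lambda$ is a product of one, three or four distinct $\gamma_a$.

If $A_1,A_2\in\W_\sharp$, then for almost every $\omega$ the operators under the trace belong to $\Dix$, and the same identities hold for every ordinary Dixmier trace.
\end{theorem}

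Without disorder we obtain the theorem of \cite{DS2}, with its original definitions, on the largest possible domain.

\begin{corollary}\label{cor}
Formula \eqref{DS} holds for every $A_0\in\M_B$ and all $A_1,A_2\in\M_B$ whose derivatives $\nabla_1A_j,\nabla_2A_j$ lie in $L^2(\T)$. An operator $A\in\M_B$ has this property if and only if $|dA|^2\in\Dix$.
\end{corollary}

With disorder, the almost sure statements do not extend from $\W_\sharp$ to $\W$. In fact the triple logarithm is optimal.

\begin{theorem}[Optimality]\label{thC}
There is an ergodic system $(\Omega,\PP,\ft)$ with the following property. For every nondecreasing $\rho:[0,\infty)\to[0,\infty)$ with $\rho(t)=o(\Lg t)$ as $t\to\infty$, there is a projection $P\in\W$ such that
\[
\T(PH_BP)<\infty,\qquad \T\big(|\partial_aP|^2\rho(|\partial_aP|)\big)<\infty\quad(a=1,\dots,4),
\]
and such that, almost surely, neither $|dP_\omega|^2$ nor $\Gamma P_\omega\,dP_\omega\,dP_\omega$ belongs to $\Dix$.
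\end{theorem}

The last result concerns the pairing with projections. For a Fermi projection $P$, the integrated density of states is $\T(P)/(2\pi\ell^2)$. The Hall conductance, in units of $e^2/h$, is $c(P)=\frac i{\ell^2}\Psi(P,P,P)$.

\begin{theorem}[Density of states and Hall conductance]\label{thD}
Let $P\in\W$ be a projection with $\T(PH_BP)<\infty$. Then, in the mean, and also almost surely if $P\in\W_\sharp$,
\[
\tau^\Gamma(P,P,P)=\Ch^\Gamma(P,P,P)=\T(P),\qquad c(P)=2\,\Ch^{\Gamma_x}(P,P,P)=\T(P)-\Ch^{\Gamma_{34}}(P,P,P).
\]
For $\Omega=\R^2/\Z^2$ there is such a projection in $\W_\sharp$ with $\T(P)=2\pi$ and $c(P)=0$. For this $\Omega$, no matrix $\Lambda$ satisfies $\tau^\Lambda(P,P,P)=c(P)$ for all such projections.
\end{theorem}

Thus \eqref{DS} fails already for periodic operators. It computes the Hall conductance in \cite{DS2} because $c(P)=\T(P)$ when there are no potentials.

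\begin{remark}[Fermi projections]
Let $P=1_{(-\infty,E]}(H_B+V_\omega)$, with $V$ a bounded stationary potential. Then $H_BP$ is bounded and $H_B^{-1}\in L^2(\T)$. Hence $\T(PH_BP)<\infty$, and $\partial_1P,\partial_2P$ are bounded elements of $L^2(\T)$. By \eqref{ccr}, $P\in\W$ exactly when $\nabla_1P,\nabla_2P\in L^2(\T)$, which is the localization condition of \cite{BES}. Moreover $P\in\W_\sharp$ as soon as
\[
\int_{\R^2}|x|^2\Lg|x|\;\E|P_\omega(x,0)|^2\,dx<\infty .
\]
Indeed, cutting the kernel of $T=\nabla_jP$ smoothly at distance $N$ from the diagonal gives $T=T'+T''$, with $\|T'\|\le CN$ and $\|T''\|_2^2\le C\int_{|x|>N}|x|^2\,\E|P_\omega(x,0)|^2dx$. Then $\|T1_{\{|T|>2CN\}}\|_2\le2\|T''\|_2$, and one sums the squares over $N=\exp\exp\exp k$. Much faster decay is known in the localized regime of random Landau Hamiltonians, see \cite{GKS}. We do not claim that the projection of Theorem~\ref{thC} is of this form.
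\end{remark}

\begin{remark}[Sources of the method]
The estimate in the mean uses Cwikel's splitting \cite{Cw} and a factorization of divided differences as in \cite{PS,LMSZ}. The converse is proved by smoothing and compressing, as in \cite{MSX,PWZ}. The almost sure problem is a logarithmic average of Assani's counting problem, which concerns the weak $\ell^1$ norm of $(f(T^k\omega)/k)_k$. That norm can be infinite for $f\in L^1$ \cite{ABM} and is finite for $f\in L\log\log L$ \cite{DQ}. The counterexample of \cite{ABM} suggested Theorem~\ref{thC}, but we use no result of these two papers. Our upper bound rests on Garsia's moment argument \cite{Ga}.
\end{remark}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec2} contains the singular value estimates. Section~\ref{sec3} computes the traces and proves Theorems~\ref{thA}, \ref{thB} and \ref{thD} and Corollary~\ref{cor}. Section~\ref{sec4} proves Theorem~\ref{thC}. Appendix~\ref{app} contains a commutator lemma and a lemma on ergodic averages.

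\section{Quantized calculus with disorder}\label{sec2}

\subsection{The two settings}
Let $\mu_s(X)$, $s>0$, be the singular value function of $X$. It is the decreasing inverse of $\nu(t;X_\omega)$ at fixed $\omega$, and of $\E\,\nu(t;X_\omega)$ in the mean. In either setting put
\[
\|X\|_{(N)}^2=\int_0^N\mu_s(X)^2ds,\qquad q(X)^2=\limsup_{N\to\infty}\frac1{\log N}\int_1^N\mu_s(X)^2ds .
\]
Then $\|\cdot\|_{(N)}$ is a unitarily invariant norm on bounded operators, and $q$ is a seminorm that vanishes on Hilbert--Schmidt operators. For bounded $X$, the operator $|X|^2$ lies in the Dixmier ideal if and only if $q(X)<\infty$. In the mean, $q(X)\le\|X\|_{2,\infty}$. We write $q_\omega$ when $\omega$ is fixed.

Let $\varphi$ be a Dixmier trace in either setting \cite{CPS,LSZ}. On a positive operator it is a dilation invariant generalized limit of $(\log N)^{-1}\int_0^N\mu_s\,ds$. It vanishes on operators of trace class. In the mean we may therefore extend it by zero to measurable operators whose support has finite trace. This is needed only because $\|\eth A_\omega\|$ may be unbounded in $\omega$. For bounded $B$ one has $\varphi(BX)=\varphi(XB)$ and
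\begin{equation}\label{holder}
|\varphi(BX_1X_2)|\le\|B\|\,q(X_1)\,q(X_2).
\end{equation}

We write $\T_4=\T\otimes\Tr_{\C^4}$ for the trace of $\M_4=\M\otimes{\rm Mat}_4(\C)$, and use $\|\cdot\|_2$ and $L^2_\sharp$ for this algebra as well. Constants $C$ depend at most on $\eps$. Put
\[
\lambda_m=\sqrt{m+1},\qquad r=(N_\fb+1)^{-1/2},\qquad u=\fb^+r .
\]
Thus $u$ is the shift $\mathsf g_m\mapsto\mathsf g_{m+1}$. Let $u_k=u^k$ and $u_{-k}=(u^*)^k$ for $k\ge0$.

\subsection{Singular value estimates}
For $h\in L^1(\Omega)$ let $\mathsf M_nh(\omega)$ be the average of $h(\ft_y\omega)$ over the disc $|y|\le2^{n+1}$. By Wiener's ergodic theorem \cite{Wi}, $\mathsf M_nh\to\E h$ almost surely. The coherent states $W(y)\mathsf g_0$ satisfy
\[
\int_{|y|\le2^{n+1}}W(y)\hP_0W(y)^*\,\frac{dy}{2\pi}=\sum_m\Big(\int_0^{2\cdot4^n}\frac{e^{-s}s^m}{m!}\,ds\Big)\hP_m\ \ge\ \frac12\sum_{m<4^n}\hP_m ,
\]
by Markov's inequality. Let $B\in\M_4\cap L^2(\T_4)$ and $h(\omega)=\|B_\omega\hP_0\|_\HS^2$, so that $\E h=\|B\|_2^2$. Covariance then gives
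\begin{equation}\label{erg}
\sum_{m<4^n}\|B_\omega\hP_m\|_\HS^2\le4^{n+1}\,\mathsf M_nh(\omega)\qquad\text{a.s.}
\end{equation}
For $T\in L^2(\T_4)$ let $\cC(T)=r^{1/2}Tr^{1/2}$, defined through its matrix in the Laguerre basis.

\begin{proposition}\label{cwikel}
\begin{itemize}
\item[(1)] If $T\in L^2(\T_4)$, then $\cC(T)_\omega$ is almost surely compact, and $\|\cC(T)\|_{2,\infty}\le C\|T\|_2$.
\item[(2)] If $T\in L^2_\sharp$, then $q_\omega(\cC(T))\le C\|T\|_2$ almost surely.
\item[(3)] If $B\in\M_4\cap L^2(\T_4)$, then $q(Br)\le C\|B\|_2$, in the mean and almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
Writing $T$ as a combination of four positive operators, we may assume $T\ge0$. For $j\in\Z$ let $e_j=1_{(2^{j-1},2^j]}(T)$ and $f_j(\omega)=4^j\|e_{j,\omega}\hP_0\|_\HS^2$. Then $f=\sum_jf_j$ satisfies $\E f\le4\|T\|_2^2$. We have $\cC(T)=X^*VX$, where $X=\sum_j2^{j/2}e_jr^{1/2}$ and $V=\sum_j2^{-j}Te_j$ is a contraction.

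Given $t>0$, split $X=X'+X''$, where $X'=\sum_j2^{j/2}e_jr^{1/2}1_{\{2^jr\le t\}}$. For $p\ge0$, the part of $X'$ on which $2^{-p-1}t<2^jr\le2^{-p}t$ is a sum over $j$ of operators with orthogonal left supports and orthogonal right supports. Its norm is therefore at most $(2^{-p}t)^{1/2}$. Hence $\|X'\|\le4\sqrt t$, and
\[
\nu(25t;\cC(T))\le\nu(5\sqrt t;X)\le\frac{\|X''\|_\HS^2}{t}=\frac1t\sum_j2^j\sum_{m:\ \lambda_m<2^j/t}\lambda_m^{-1}\|e_j\hP_m\|_\HS^2 .
\]
Take $t=2^{-l}$ with $l\in\Z$, group the indices $m$ according to $2^{n-1}\le\lambda_m<2^n$, and use \eqref{erg}. This gives
\begin{equation}\label{count}
4^{-l}\,\nu\big(25\cdot2^{-l};\cC(T)_\omega\big)\le8\sum_j\sum_{n=1}^{j+l}2^{\,n-j-l}\,\mathsf M_nf_j(\omega).
\end{equation}
The expectation of the right side is at most $16\,\E f$. In particular $X''$ is almost surely Hilbert--Schmidt for each $l$, so $X$ is almost surely compact. This proves (1).

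For (2), let $L=2^k$ be the least power of two with $4^L\ge N$. Since $\|Y\|_{(N)}^2=\int_0^\infty2t\min\{N,\nu(t;Y)\}\,dt$, we have
\[
\|\cC(T)_\omega\|_{(N)}^2\le C+C\sum_{l\le L}4^{-l}\,\nu\big(25\cdot2^{-l};\cC(T)_\omega\big).
\]
The terms with $l\le0$ have a finite sum that does not depend on $N$. So \eqref{count} gives
\[
q_\omega(\cC(T))^2\le C\limsup_{k\to\infty}\sum_j\sum_{n\ge1}\varpi_{n,j}\,\mathsf M_nf_j(\omega),\qquad
\varpi_{n,j}=\frac1L\sum_{\max(1,n-j)\le l\le L}2^{\,n-j-l}.
\]
The weights satisfy $\varpi_{n,j}\le2/L$ and $\sum_n\varpi_{n,j}\le2$, and they vanish for $n>j+L$. The terms with $j\le L$ thus contribute at most $\frac2L\sum_{n\le2L}\mathsf M_nf$, which tends to $4\,\E f$ almost surely. The terms with $j>L$ contribute $\sum_n\mathsf M_ng_n^{(k)}$, where $g_n^{(k)}=\sum_{j>2^k}\varpi_{n,j}f_j$. The hypothesis $T\in L^2_\sharp$ implies $\sum_{j\ge3}\log\log j\;\E f_j<\infty$. So this contribution tends to zero almost surely, by Lemma~\ref{garsia}.

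For (3), cut $r$ at $m=N$. This gives
\[
\|Br\|_{(N)}\le\|B\|+\Big(\sum_{m<N}\lambda_m^{-2}\|B\hP_m\|_\HS^2\Big)^{1/2},
\]
with an expectation inside the bracket in the mean setting. By \eqref{erg} the sum is at most $16\sum_{1\le n\le1+\log_4N}\mathsf M_nh$. Now take expectations, or apply Wiener's theorem.
\end{proof}

\subsection{The quantized differential}
For $T\in L^2(\T_4)$ define $\cE(T)=\Delta^{-1/2}T\Delta^{-1/2}$ and $\cI(T)=\Theta(\cE(T))$, where
\[
\Theta(Y)=\frac12\int_\R\Delta^{it}\big(Y-FYF+\eps\Delta^{-1}Y\Delta^{-1}\big)\Delta^{-it}\,\frac{dt}{\cosh\pi t}.
\]
Recall that $\frac12\int_\R(\delta'/\delta)^{it}(\cosh\pi t)^{-1}dt=\sqrt{\delta\delta'}/(\delta+\delta')$. Therefore
\begin{equation}\label{schur}
\cI(T)=\mathcal S\big(T-FTF+\eps\Delta^{-1}T\Delta^{-1}\big),
\end{equation}
where $\mathcal S$ divides the matrix element between eigenvectors of $\Delta$ with eigenvalues $\delta'$ and $\delta$ by $\delta+\delta'$.

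\begin{lemma}\label{doi}
Items (1) and (2) of Proposition~\ref{cwikel} hold with $\cE$ or $\cI$ in place of $\cC$. For $A\in\W$ one has $\eth A=\cE([D,A])$ and $dA=\cI([D,A])$.
\end{lemma}

\begin{proof}
By \eqref{Dsq} the operator $Z=(r\Delta)^{-1/2}$ is bounded, and $\cE(T)=Z\cC(T)Z$. The map $\Theta$ is an integral of two-sided multiplications by contractions, with total mass $\frac32$. It is therefore bounded for each norm $\|\cdot\|_{(N)}$ at fixed $\omega$. It is also bounded on $L^1$ and $L^\infty$ in the mean, hence for $\|\cdot\|_{2,\infty}$ by interpolation.

The eigenvectors of $D$ are Schwartz functions. Between eigenvectors with eigenvalues $z'$ and $z$, the formula $dA=\cI([D,A])$ reduces by \eqref{schur} to the identity
\[
\frac{z'}{\delta'}-\frac z\delta=\frac{z'-z}{\delta+\delta'}\Big(1-\frac{zz'}{\delta\delta'}+\frac{\eps}{\delta\delta'}\Big),\qquad \delta=\sqrt{z^2+\eps},\quad\delta'=\sqrt{z'^2+\eps}.\qedhere
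\]
\end{proof}

\section{Proof of the second Connes' formula}\label{sec3}

\subsection{The trace formula}
Call an operator $T$ on $\mathcal H_4$ \emph{regular} if $T=\Pi_{\le n}T\Pi_{\le n}$ for some $n$, and $T$ and $[\fb^\pm,T]$ are bounded. For random operators the bounds are to be uniform in $\omega$. The regular elements of $\M_4$ belong to $L^2_\sharp$. They are dense in $L^2(\T_4)$: truncate spectrally, compress by $\Pi_{\le n}$, and average $W(y)^*TW(y)$ against a smooth probability density with small support.

Write $X\approx Y$ if $X-Y$ is Hilbert--Schmidt, uniformly in $\omega$. Put
\[
\gamma_\theta=\cos\theta\,\gamma_3+\sin\theta\,\gamma_4=e^{i\theta}\sigma_2+e^{-i\theta}\sigma_2^*,\qquad
T^\theta=\tfrac12(T-\gamma_\theta T\gamma_\theta)=\sum_{k=0,\pm2}e^{ik\theta}\,T^{[k]}.
\]
Lemma~\ref{regular} shows that every regular $T$ satisfies
\begin{equation}\label{symb}
u_krT\approx Tu_kr,\qquad \cE(T)\approx Tr,\qquad \cI(T)\approx\sum_{k=0,\pm2}T^{[k]}u_kr .
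\end{equation}
By \eqref{holder}, inside $\varphi(BX_1X_2)$ with $q(X_1),q(X_2)<\infty$, either factor may be replaced by an equivalent one.

\begin{lemma}\label{trace}
Let $\Pi=\Pi_{\le n}$, and let $B\in\M_4$ satisfy $B=B\Pi$. Then $\varphi(B\,r\,u_kr)=\delta_{k,0}\,\T_4(B)$, in the mean and almost surely. The exceptional set does not depend on $\varphi$.
\end{lemma}

\begin{proof}
By cyclicity we may assume $B=\Pi B\Pi$. By \eqref{holder} and Proposition~\ref{cwikel}(3),
\begin{equation}\label{cont}
|\varphi(Bru_kr)|\le q(Br)\,q(\Pi u_kr)\le C_n\|B\|_2 .
\end{equation}
The operator $W(y)\Pi$ is regular. By \eqref{symb} and cyclicity,
\[
\varphi\big(W(y)^*BW(y)\,ru_kr\big)=\varphi\big(W(y)^*B\,ru_kr\,W(y)\big)=\varphi(Bru_kr).
\]
The closed convex hull in $L^2(\T_4)$ of the translates $W(y)^*BW(y)$ contains a translation invariant element, namely its element of least norm. By ergodicity this element is not random, so it equals $\E B$. Choose finite convex combinations $B_j$ of translates with $\|B_j-\E B\|_2\to0$. Applying \eqref{cont} to $B_j-\E B$, we may replace $B$ by $\E B$. Only countably many null sets are involved, and none depends on $\varphi$.

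Finally, $\E B=b\otimes\mathbf 1_{\mathfrak g}$ for a finite matrix $b$. If $k\ne0$, conjugation by $e^{i\theta N_\fb}$ shows that the trace vanishes. If $k=0$, it equals $\Tr b=\T_4(B)$, because $r^2$ has the eigenvalues $1/(m+1)$ on $\mathfrak g$.
\end{proof}

\begin{proposition}\label{formula}
Let $B\in\M_4$ and $T_1,T_2\in L^2(\T_4)$. Then, in the mean,
\[
\varphi\big(B\,\cE(T_1)\cE(T_2)\big)=\T_4(BT_1T_2),\qquad
\varphi\big(B\,\cI(T_1)\cI(T_2)\big)=\int_0^{2\pi}\T_4\big(BT_1^\theta T_2^\theta\big)\frac{d\theta}{2\pi}.
\]
If $T_1,T_2\in L^2_\sharp$, the same holds almost surely, for all $\varphi$ simultaneously.
\end{proposition}

\begin{proof}
By \eqref{holder} and Lemma~\ref{doi}, all four expressions are bounded by $C\|B\|\|T_1\|_2\|T_2\|_2$. In the almost sure case this bound applies also to the difference between $T_j$ and a regular element, since that difference lies in $L^2_\sharp$. Approximating along a sequence, we may therefore assume that $T_1$ and $T_2$ are regular.

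We have $\Pi_{\le n}u_kru_l\approx\Pi_{\le n}ru_{k+l}$. So \eqref{symb} and Lemma~\ref{trace} give
\[
\varphi\big(B\,\cI(T_1)\cI(T_2)\big)=\sum_{k,l}\varphi\big(BT_1^{[k]}T_2^{[l]}\,ru_{k+l}r\big)=\sum_k\T_4\big(BT_1^{[k]}T_2^{[-k]}\big),
\]
which is the second formula. In the same way $\varphi(B\,\cE(T_1)\cE(T_2))=\varphi(BT_1T_2r^2)=\T_4(BT_1T_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Apply Proposition~\ref{formula} with $B=\Lambda A_0$ and $T_j=[D,A_j]=\frac i{\sqrt2}\sum_a\partial_aA_j\,\gamma_a$. We have
\[
T_1T_2=-\frac12\sum_a\partial_aA_1\partial_aA_2+\frac i2\sum_{a<b}(\partial_aA_1\partial_bA_2-\partial_bA_1\partial_aA_2)\,\Gamma_{ab}.
\]
Products of distinct $\gamma$-matrices are orthogonal for the trace of $\C^4$. Hence $\Ch^{\Gamma_{ab}}=i\Phi_{ab}$.

The operator $T_j^\theta$ is obtained from $T_j$ by projecting the vector $(\partial_aA_j)_a$ onto the hyperplane orthogonal to $(0,0,\cos\theta,\sin\theta)$. This leaves the components $1$ and $2$ unchanged. It sends the components $3$ and $4$ into a line, so their antisymmetrized product vanishes. On these two components the projection averages over $\theta$ to $\frac12$ times the identity. This gives the coefficients $\kappa_{ab}$ and $\kappa_a$, and the remaining statements on $\tau^\Lambda$.

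Finally, \eqref{ccr} gives $\nabla_1=\ell(\partial_2-\partial_3)$ and $\nabla_2=\ell(\partial_4-\partial_1)$. Thus
\begin{equation}\label{PsiPhi}
\Psi=\ell^2(\Phi_{12}+\Phi_{24}-\Phi_{13}-\Phi_{34}),
\end{equation}
and \eqref{main2} follows.
\end{proof}

\subsection{Necessity of the Sobolev condition}

\begin{proof}[Proof of Theorem~\ref{thA}]
Lemma~\ref{doi} gives (a)$\Rightarrow$(b) and the assertion about $\W_\sharp$. The implication (b)$\Rightarrow$(c) holds because $dA$ is bounded. It remains to prove that $A\in\W$ if $q(dA)<\infty$, either in the mean or on a set of positive probability.

Fix $n$, and let $\Pi=\Pi_{\le n}$, $\Pi'=\Pi_{\le n+1}$ and $A'=\Pi'A\Pi'$. By \eqref{Dsq} we have $F\Pi=\Pi'F\Pi$, so $\Pi\,dA\,\Pi=\Pi\,dA'\,\Pi$. For $W=W(y)$,
\[
\Pi\,[F,W^*A'W]\,\Pi=W^*\big(\Pi\,dA\,\Pi+\Pi\,[WFW^*-F,A']\,\Pi\big)W .
\]
By Lemma~\ref{regular}, $[G_j,F]\Pi'$ is a bounded operator times $r\Pi'$. Integrating the derivative of $t\mapsto W(ty)FW(ty)^*\Pi'$ over $[0,1]$ gives $\|(WFW^*-F)\Pi'\|_{(N)}\le C_n|y|\sqrt{\log N}$ for $N\ge2$.

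Let $A^{(n)}$ be the average of $W(y)^*A'W(y)$ against a smooth probability density supported in $|y|\le\varrho_n$. Choose $\varrho_n\to0$ with $2C_n\|A\|\varrho_n\le1$. By convexity and unitary invariance of $\|\cdot\|_{(N)}$,
\[
q\big(\Pi\,dA^{(n)}\,\Pi\big)\le q(dA)+1 .
\]
Now $A^{(n)}\in\W$, and $T=[D,A^{(n)}]$ is regular. Since $\Pi$ commutes with $u$, $r$ and the $\gamma_a$, formula \eqref{symb} gives $\Pi\,dA^{(n)}\Pi\approx\cI(\Pi T\Pi)$. We also have $\cI(Y)^*=\cI(Y^*)$. So Proposition~\ref{formula} and \eqref{holder} yield
\[
2\sum_a\kappa_a\big\|\Pi\,\partial_aA^{(n)}\,\Pi\big\|_2^2=\varphi\big(|\cI(\Pi T\Pi)|^2\big)\le\big(q(dA)+1\big)^2 .
\]
In the second case we use one $\omega$ for which $q_\omega(dA)<\infty$ and these countably many identities hold.

Thus $\Pi_{\le n}\partial_aA^{(n)}\Pi_{\le n}$ is bounded in $L^2(\T)$ and has a weak limit point. Since $A^{(n)}_\omega\to A_\omega$ weakly and boundedly, this limit point has the same Laguerre matrix elements as $-i[R_a,A]$. The Laguerre functions span a dense subspace of the Schwartz space, so $A\in\W$.
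\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\Omega$ is a point, the two settings coincide, $\partial_3=\partial_4=0$ and $\Psi=\ell^2\Phi_{12}$. By Theorems~\ref{thA} and \ref{thB}, only the middle term of \eqref{DS} remains to be computed.

Write $S=\Gamma A_0[D,A_1][D,A_2]=b\otimes\mathbf 1_{\mathfrak g}$, where $b$ is of trace class on $\mathfrak h\otimes\C^4$. Expanding $b$ in rank one operators and using $\Delta^{-2}\le Cr^2$, we see that the norm of $\Delta^{-2}S$ in $\Dix$ is at most $C\Tr|b|$. If $b$ is a finite matrix, then $(\Delta^{-2}-r^2)S$ is of trace class. By density, $\Tr_{\rm Dix}(\Delta^{-2}S)=\Tr b=\T_4(S)$, which equals $2\Ch^\Gamma(A_0,A_1,A_2)$ by Proposition~\ref{formula}.
\end{proof}

\subsection{The pairing with projections}
Let $Y(\omega)\subset\R^2$ be a random discrete set with $Y(\ft_x\omega)=Y(\omega)-x$, and let $X\ge0$ be of trace class on $L^2(\R^2)$. Since $\int W(y)\hP_0W(y)^*dy=2\pi$, we have
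\begin{equation}\label{campbell}
\T\Big(\sum_{y\in Y}W(y)XW(y)^*\Big)=2\pi\,(\text{density of }Y)\,\Tr X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thD}]
Since $\T(PH_BP)<\infty$, the operators $K_j\Pi_{\le n}P$ and $K_j^{(n)}P$, where $K_j^{(n)}=\Pi_{\le n}K_j\Pi_{\le n}$, converge in $L^2(\T)$ to the same limit $k_j$. We have $k_j=k_jP$, the operator $Pk_j$ is self-adjoint, and $\partial_jP=-i(k_j-k_j^*)$ for $j=1,2$. With $P^\perp=1-P$ it follows that
\[
(\partial_jP)P=-iP^\perp k_j,\qquad P\,\partial_jP=ik_j^*P^\perp .
\]
Hence $\T(P\,\partial_1P\,\partial_2P)=\T(k_1^*k_2)-\T(Pk_1Pk_2)$. The last term is symmetric in the two indices, so
\[
\Phi_{12}(P,P,P)=\T(k_1^*k_2-k_2^*k_1)=\lim_n\T\big(P\Pi_{\le n}[K_1,K_2]\Pi_{\le n}P\big)=-i\,\T(P).
\]
Next let $X=\partial_bP$ with $b\in\{3,4\}$. Then $X=PX+XP$ and $PXP=0$. Also $\E X=0$, because $\E P$ commutes with $G_1$ and $G_2$. Thus, for $j=1,2$,
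\[
\Phi_{jb}(P,P,P)=i\,\T(k_j^*X+Xk_j)=i\lim_n\T\big(K_j^{(n)}(XP+PX)\big)=i\lim_n\T\big(K_j^{(n)}\,\E X\big)=0 .
\]
The stated identities now follow from \eqref{main}, \eqref{main2} and \eqref{PsiPhi}.

Let $\Omega=\R^2/\Z^2$ with $\ft_y\omega=\omega+y$. Take a unit vector $v\in C_c^\infty(\R^2)$ supported in a disc of diameter less than $\ell$, and put
\[
P_\omega=\sum_{y\in\Z^2-\omega}\proj{W(y)v}.
\]
The operator $W(y)$ translates supports by a vector of length $\ell|y|$, so the vectors $W(y)v$ have disjoint supports. By \eqref{campbell}, $P$ is a projection in $\W_\sharp$ with $\T(P)=2\pi$ and $\T(PH_BP)<\infty$. The operators $Px_1P$ and $Px_2P$ are diagonal in the family $W(y)v$. Therefore $P[\nabla_1P,\nabla_2P]P=-[Px_1P,Px_2P]=0$, and $c(P)=0$.

Finally, by what we have proved, for each $\Lambda$ there are numbers $\alpha,\alpha'$ such that
\[
\tau^\Lambda(P,P,P)=\alpha\,\T(P)-\alpha'\sum_a\kappa_a\T\big(P(\partial_aP)^2\big)
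\]
for all the projections under consideration. For $P=\Pi_n$ the right side is $\alpha-(2n+1)\alpha'$, while $c(\Pi_n)=1$. So $\tau^\Lambda(P,P,P)=c(P)$ would force $\alpha=1$ and $\alpha'=0$. This contradicts the example above.
\end{proof}

\section{Optimality of the almost sure formula}\label{sec4}

\subsection{Dyadic grids}\label{grids}
Let $\Sigma=\varprojlim_n\R^2/(2\pi2^n\Z^2)$, with its Haar measure. The group $\R^2$ acts by translations, and the action is ergodic because the orbits are dense. A point $\varsigma=(\varsigma_n)_{n\ge0}$ determines nested affine lattices $\mathcal L_n(\varsigma)=\{y:\varsigma_n+y=0\}$. The points of $\mathcal L_n$ are the lower left corners of a tiling by half-open squares of side $2\pi2^n$. Let $Q_n(\varsigma)$ be the square of this tiling that contains the origin.

The \emph{digit} $\beta_n(\varsigma)$ is $0$ or $1$ according to whether $Q_n$ lies in the left or the right half of $Q_{n+1}$. The digits are independent and uniformly distributed. As $y$ runs through the $4^l$ points of $\mathcal L_b\cap Q_{b+l}$, the digits $\beta_n(\ft_y\varsigma)$ with $n\ge b+l$ stay constant. Those with $b\le n<b+l$ take every combination of values equally often. We prove Theorem~\ref{thC} with $\Omega=\Sigma$.

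\subsection{A decision tree}
Fix an integer $s\ge2$. Consider the tree of binary words of length at most $s$, whose leaves are the words of length $s$. For a leaf $w$ put $L_w=(8s)^{[w]}$, where $[w]=\sum_iw_i2^{s-i}$. For any word $v$ let $L_v$ be the maximum of $L_w$ over the leaves $w$ that extend $v$. Define integers
\[
d_\emptyset=2s(8s)^{2^s},\qquad d_{v0}=d_v-L_{v0},\qquad d_{v1}=d_v-L_{v1}.
\]
They decrease strictly along each branch, and all are at least $d_\emptyset/2$.

A grid $\varsigma$ determines a path from the root: from the word $v$ it moves to $v0$ or $v1$ according to the digit $\beta_{d_v}(\varsigma)$. Let $\Sigma_w$ be the event that the path ends at the leaf $w$. It has probability $2^{-s}$ and depends only on digits of index larger than $d_w$. Put
\[
Y_w(\varsigma)=\{y\in\mathcal L_{d_w}(\varsigma):\ \ft_y\varsigma\in\Sigma_w\}.
\]
This covariant set has density $(2\pi)^{-2}\,4^{-d_w}2^{-s}$.

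\begin{lemma}\label{tree}
Let $\varsigma\in\Sigma_w$. Suppose that $w$ extends $v1$ and that the leaf $w'$ extends $v0$. Then
\[
\#\big(Y_{w'}(\varsigma)\cap Q_{d_{w'}+l}(\varsigma)\big)=4^l\,2^{|v|-s}\qquad\text{for }L_w/2\le l\le L_w,
\]
where $|v|$ is the length of $v$.
\end{lemma}

\begin{proof}
The digits read before reaching $v$ have index at least $d_v+L_v\ge d_{w'}+L_w$. They are constant on $Q_{d_{w'}+l}$, and they lead to $v$ because $\varsigma\in\Sigma_w$. The remaining $s-|v|$ digits on the way to $w'$ have distinct indices in $(d_{w'},d_v]$. Since $d_v-d_{w'}\le sL_{v0}\le L_w/8<l$, these digits are equidistributed over $\mathcal L_{d_{w'}}\cap Q_{d_{w'}+l}$.
\end{proof}

\subsection{The projection}
Realize $\mathfrak g$ as $L^2(\R)$, with $G_1=-i\,d/d\xi$ and $G_2=\xi$. Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}|\phi(\xi+k)|^2=1$. Up to a phase, $\phi_y=W(y)\phi$ is the function $e^{iy_1\xi}\phi(\xi-y_2)$. Let $y$ run through a translate of $2\pi\Z^2$. Disjointness of supports and Parseval's identity show that the $\phi_y$ are orthonormal, and that the vectors $W(y)G_j\phi$ satisfy a Bessel inequality. From now on constants may also depend on $\phi$.

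Given $\eta\in[1/s,1]$, choose distinct multiples $n_w$ of $3$ with $\eta4^{d_w}\le n_w\le2\eta4^{d_w}$. This is possible because $4^{d_\emptyset/2}/s>3(2^s+1)$. Define projections in $\M$ by
\[
P_w=\proj{\mathsf h_{n_w}}\otimes\sum_{y\in Y_w}\proj{\phi_y},\qquad P^{s,\eta}=\sum_wP_w .
\]
By \eqref{campbell}, $n_w\T(P_w)\le C\eta2^{-s}$. Each $\partial_aP_w$ has the form $X+X^*$ with $X=XP_w$ and $\|X\|\le C\sqrt{n_w}$. For $a=3,4$ this follows from the Bessel inequality. Moreover $\partial_aP_w$ is supported in the Landau levels $n_w-1$, $n_w$ and $n_w+1$, so these operators have mutually orthogonal supports. Hence
\begin{equation}\label{size}
\T(P^{s,\eta}H_BP^{s,\eta})+\|\partial_aP^{s,\eta}\|_2^2\le C\eta,\qquad \|\partial_aP^{s,\eta}\|\le C2^{d_\emptyset},\qquad \Lg(C2^{d_\emptyset})\le C's .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thC}]
By \eqref{size} and the hypothesis on $\rho$, we have $1+\rho(C2^{d_\emptyset})=o(s)$. Choose integers $s_1<s_2<\cdots$ such that $1+\rho(C2^{d_\emptyset})\le4^{-i}s_i$ for $s=s_i$. Let them grow so fast that different $i$ use different Landau levels. Put $\eta_i=2^i/s_i$ and $P=\sum_iP^{s_i,\eta_i}$. By \eqref{size} and orthogonality, $P$ is a projection in $\W$ with $\T(PH_BP)<\infty$, and
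\[
\T\big(|\partial_aP|^2\rho(|\partial_aP|)\big)\le C\sum_i\eta_i\,4^{-i}s_i<\infty .
\]

Fix $i$, write $s=s_i$ and $\eta=\eta_i$, and let $\varsigma\in\Sigma_w$. Let $\chi\in\C^4$ be a unit eigenvector of $\Gamma_{34}$ with $\Gamma_{12}\chi=-\chi$. Then $\|\sigma_1\chi\|=1$. For a leaf $w'$ and $y\in Y_{w'}(\varsigma)$ put $n=n_{w'}$ and $z_{w',y}=\mathsf h_n\otimes\phi_y\otimes\chi$. These vectors are orthonormal and lie in the range of $P_\varsigma$.

Since $\Pi_{n+1}P=0$, formula \eqref{Dsq} gives $\Pi_{n+1}\,dP\,z_{w',y}=\fa^+\sigma_1\Delta^{-1}z_{w',y}$. Note that $\langle\phi_y,N_\fb\phi_y\rangle\le C(1+|y|^2)$. By Jensen's inequality there is a constant $c>0$ such that
\begin{equation}\label{low}
\|dP\,z_{w',y}\|^2\ge\frac{n+1}{n+2+\eps+\langle\phi_y,N_\fb\phi_y\rangle}\ge c\,\eta\,4^{-l}\qquad\text{if }y\in Q_{d_{w'}+l},\ l\ge0 .
\end{equation}

Suppose that at least $s/4$ letters of $w$ equal $1$. For each prefix $v1$ of $w$, there are $2^{s-|v|-1}$ leaves $w'$ that extend $v0$, and different prefixes give different leaves. For each such leaf and each $l$ with $L_w/2<l\le L_w$, Lemma~\ref{tree} gives $\frac34\,4^l2^{|v|-s}$ points of $Y_{w'}$ in $Q_{d_{w'}+l}\setminus Q_{d_{w'}+l-1}$. In total we obtain at most $N=2^s4^{L_w}$ orthonormal vectors. Since $L_w\ge8s$, we have $\log N\le2L_w$. Summing \eqref{low} over these vectors gives
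\[
\|dP_\varsigma\,P_\varsigma\|_{(N)}^2\ \ge\ \frac s4\cdot\frac12\cdot\frac{L_w}2\cdot\frac34\,c\,\eta\ \ge\ c'\,2^i\log N .
\]

By Hoeffding's inequality, the assumption on $w$ fails with probability at most $e^{-s_i/8}$. By the Borel--Cantelli lemma it holds almost surely for all large $i$. Therefore $|dP_\varsigma\,P_\varsigma|^2\notin\Dix$ almost surely. It remains to note that $|dP\,P|^2=P|dP|^2P=-P\,dP\,dP$.
\end{proof}

\appendix
\section{Technicalities}\label{app}

\subsection{Regular operators}

\begin{lemma}\label{regular}
Let $\Pi=\Pi_{\le n}$. Then $[\fb^\pm,F]\Pi$ is a bounded operator times $r\Pi$. Every regular operator $T$ satisfies \eqref{symb}, with Hilbert--Schmidt norms bounded in terms of $n$, $k$, $\eps$, $\|T\|$ and $\|[\fb^\pm,T]\|$.
\end{lemma}

\begin{proof}
Use a basis of $\C^4$ that diagonalizes $\Gamma_{12}$ and $\Gamma_{34}$. By \eqref{Dsq}, on the range of $\Pi$ the operator $\Delta$ is a finite direct sum of operators $(N_\fb+c)^{1/2}$ with $c>0$. Hence $F\Pi$ is a finite matrix whose entries are multiples of $(N_\fb+c)^{-1/2}$ or of $\fb^\pm(N_\fb+c)^{-1/2}$. The latter are weighted shifts with weights $1+O(1/m)$. The commutators of all these entries with $\fb^\pm$ are weighted shifts with weights $O(m^{-1/2})$. This proves the first claim. It also shows that
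\begin{equation}\label{FS}
F\Pi=-S\Pi+Yr\Pi,\qquad S=u\sigma_2+u^*\sigma_2^*,\qquad Y\text{ bounded}.
\end{equation}
The class of regular operators is thus stable under adjoints and under multiplication by $F$, $u$, $u^*$ and constant matrices.

A regular $T$ is a finite matrix of operators $t$ on $\mathfrak g$. The identity $[N_\fb,t]=\fb^+[\fb^-,t]+[\fb^+,t]\fb^-$, together with $m'-m=\lambda_{m'}^2-\lambda_m^2$, gives
\[
|\lambda_{m'}-\lambda_m|\,|t_{m',m}|\le\big|[\fb^-,t]_{m'-1,m}\big|+\big|[\fb^+,t]_{m',m-1}\big| .
\]
Here entries with a negative index are zero. So the rows and columns of the matrix $(1+|\lambda_{m'}-\lambda_m|)\,t_{m',m}$ are bounded in $\ell^2$. Since $\sum_m\lambda_m^{-4}<\infty$, the matrix $\zeta(m',m)\,t_{m',m}$ is Hilbert--Schmidt whenever
\[
|\zeta(m',m)|\le{\rm const}\cdot\frac{1+|\lambda_{m'}-\lambda_m|}{\min(\lambda_m,\lambda_{m'})^2}.
\]
Let $\delta=\sqrt{m+c}$ and $\delta'=\sqrt{m'+c'}$. The condition holds when $\zeta+\lambda_m^{-1}$ is any of
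\[
(\delta\delta')^{-1/2},\qquad 2(\delta+\delta')^{-1},\qquad\lambda_{m'}^{-1},\qquad\lambda_{m'}\lambda_m^{-2}.
\]
For the first three this is the mean value theorem, and for the last it is immediate. Therefore
\begin{equation}\label{four}
\cE(T)\approx Tr,\qquad 2\mathcal S(T)\approx Tr,\qquad rT\approx Tr,\qquad r^{-1}Tr^2\approx Tr .
\end{equation}

It follows that $[u,T]r=u(Tr-r^{-1}Tr^2)+[\fb^+,T]r^2\approx0$. Taking adjoints, and applying \eqref{four} to the regular operator $[u^*,T]$, we get $[u^*,T]r\approx0$. By induction $[u_k,T]r\approx0$, and so $u_krT\approx Tu_kr$.

Finally, $r\Pi$ belongs to the Schatten class of order $4$. A product containing two such factors is therefore Hilbert--Schmidt, and so is $\Delta^{-1}T\Delta^{-1}$. The map $\mathcal S$ is bounded on Hilbert--Schmidt operators. By \eqref{schur}, \eqref{four} and \eqref{FS},
\[
\cI(T)\approx\tfrac12(T-FTF)r\approx\tfrac12(T-STS)r .
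\]
Move the shifts to the right of $T$, and use $u^*u=1$ and $uu^*\Pi\approx\Pi$. The right side becomes $\sum_kT^{[k]}u_kr$.
\end{proof}

\subsection{A lemma on ergodic averages}

\begin{lemma}\label{garsia}
Let $f_j\ge0$ be functions on $\Omega$ with $\sum_{j\ge3}\log\log j\;\E f_j<\infty$. Let $g_n^{(k)}\ge0$ satisfy $\sum_ng_n^{(k)}\le2\sum_{j>2^k}f_j$. Then $U_k=\sum_{n\ge1}\mathsf M_ng_n^{(k)}$ tends to zero almost surely as $k\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: an exponential estimate.} Let $\E_n$ be the conditional expectations onto a decreasing sequence of $\sigma$-algebras. Let $g_n\ge0$ satisfy $\sum_ng_n\le g\in L^1$. We claim that for $\lambda,x>0$,
\begin{equation}\label{exp}
\PP\Big(\sum_n\E_ng_n>x,\ \sup_n\E_ng\le\lambda\Big)\le\Big(1+\frac{\E g}\lambda\Big)e^{-x/(2\lambda)} .
\end{equation}
Put $a_n=1_{\{\E_ng\le\lambda\}}\E_ng_n$. Then $\E_p\sum_{n\le p}a_n\le\E_pg$ and $a_p\,\E_pg\le\lambda a_p$. In the inequality
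\[
\E\Big(\sum_na_n\Big)^m\le m!\sum_{n_1\ge\dots\ge n_m}\E(a_{n_1}\cdots a_{n_m}),
\]
sum over $n_m$ after conditioning at level $n_{m-1}$, and repeat. This gives the bound $m!\,\lambda^{m-1}\E g$. Hence $\E\exp(\sum_na_n/2\lambda)\le1+\E g/\lambda$, and \eqref{exp} follows.

\emph{Step 2: dyadic averages.} Let $\Sigma$ be the space of grids of Section~\ref{grids}. On $\Omega\times\Sigma$ define
\[
\E_nh(\omega,\varsigma)=\frac1{|Q_{n+2}|}\int_{Q_{n+2}(\varsigma)}h(\ft_y\omega,\ft_y\varsigma)\,dy .
\]
These operators are positive and unital, and $\E_n\E_p=\E_{\max(n,p)}$. They are symmetric by the invariance of the measure and Fubini's theorem. So they are conditional expectations as in Step 1. We show that $\widetilde U_k=\sum_n\E_ng_n^{(k)}$ tends to zero almost surely.

Fix $\delta>0$ and $k_0\ge3$. Put $H=\sum_{j>2^{k_0}}(\log\log j)f_j$, and let $\mathcal G$ be the event $\{\sup_n\E_nH\le\delta\}$. For $k\ge k_0$ we have $\sum_ng_n^{(k)}\le4H/\log k$. Apply \eqref{exp} with $g=4H/\log k$, $\lambda=4\delta/\log k$ and $x=16\delta$. This gives
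\[
\PP\big(\{\widetilde U_k>16\delta\}\cap\mathcal G\big)\le(1+\E H/\delta)\,k^{-2}.
\]
Hence $\limsup_k\widetilde U_k\le16\delta$ almost surely on $\mathcal G$. By Doob's inequality the complement of $\mathcal G$ has probability at most $\E H/\delta$, which tends to zero as $k_0\to\infty$. Since $\delta$ is arbitrary, $\widetilde U_k\to0$ almost surely.

\emph{Step 3: return to discs.} The square $Q_{n+2}(\varsigma)$ contains the disc $|y|\le2^{n+1}$ with probability $(1-\frac1{2\pi})^2>0.7$. When it does, $\mathsf M_ng\le C\,\E_ng$ for every $g\ge0$ on $\Omega$. Fix $\omega$ such that all $U_k(\omega)$ are finite and $\widetilde U_k(\omega,\cdot)\to0$ almost surely; almost every $\omega$ is of this kind. The terms of $U_k(\omega)$ whose disc is not contained in its square have a sum whose mean over $\varsigma$ is at most $0.3\,U_k(\omega)$. By Markov's inequality, $U_k(\omega)\le2C\,\widetilde U_k(\omega,\varsigma)$ for a set of $\varsigma$ of probability at least $0.4$. Since $\widetilde U_k(\omega,\cdot)\to0$ in probability, $U_k(\omega)\to0$.
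\end{proof}

\end{document}
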